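\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate,1]{label={(\roman*)}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\Rad}{\mathcal{R}}
\newcommand{\Cs}{\mathcal{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dist}{dist}

\title{Do strong posterior modes require a continuous likelihood?}
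\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a Gaussian prior, the strong modes of the posterior are known to be the minimizers of its Onsager--Machlup functional if the log-likelihood is continuous and satisfies a one-sided growth bound. With infinite-dimensional data, continuity is obtained by requiring the forward mapping to be smoothing. We show that on a separable Hilbert space it suffices that the fluctuations of the log-likelihood have subgaussian Lipschitz increments under the distribution of the data. Then, for every Gaussian prior and almost all data, strong modes exist and agree with weak modes and with minimizers of the Onsager--Machlup functional. The result applies to white Gaussian noise and to Laplacian noise with any forward mapping whose local Lipschitz constant grows at most linearly, although the log-likelihood can then be unbounded on every ball. Neither the Lipschitz modulus nor the linear growth can be relaxed. On Banach spaces, the result holds along a given sufficiently sparse sequence of radii if and only if the Cameron--Martin embedding has square summable entropy numbers, and it holds for all radii under a mild further condition on the small ball probabilities.
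\end{abstract}

\section{Introduction}

A maximum a posteriori (MAP) estimate is meant to be a most likely point under the posterior distribution. On an infinite-dimensional space, Dashti, Law, Stuart, and Voss \cite{DLSV} made this precise by asking that small balls around the point have asymptotically maximal probability. Such a point is called a strong mode. What one computes in practice is a minimizer of a Tikhonov--Phillips functional, which is expected to be the Onsager--Machlup functional of the posterior. The two descriptions have to be reconciled.

For Gaussian priors on separable Hilbert spaces, Kretschmann \cite{Kre} proved that strong modes exist and are exactly these minimizers if the negative log-likelihood $\Phi$ is Lipschitz continuous on bounded sets and satisfies a lower cone condition. His proof completes the approach of \cite{DLSV} and incorporates corrections by Klebanov and Wacker \cite{KW}. Lambley \cite{Lam} extended the result to separable Banach spaces and to every continuous $\Phi$ such that $\Phi+\alpha\norm{\cdot}^2$ is bounded from below for all $\alpha>0$. To our knowledge, this is the most general published theorem of its kind for Gaussian priors. Weak modes are studied in \cite{HB,AKLS}, further notions of mode are classified in \cite{KLS}, and angular central Gaussian priors are treated in \cite{LST}.

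Continuity of $\Phi$ is a real restriction for infinite-dimensional data, the case that motivated \cite{Kre}. If $F(u)$ is observed in white noise $W$, then $\Phi$ contains the term $W(F(u))$, and $W$ is not a continuous functional on the data space. For this reason, \cite{Kre} assumes that $F$ factors through a Hilbert--Schmidt embedding. This excludes the identity, pointwise nonlinearities such as $u\mapsto|u|$ on $L^2$, and many mildly ill-posed problems. The posterior is nevertheless well defined for such mappings. Minimizers of the Tikhonov--Phillips functional have also been shown to exist under Lipschitz-type conditions in Sobolev settings \cite{NGW}. This does not show that they are modes, because the functional only sees $\Phi$ on the Cameron--Martin space, which is a null set. In linear models the posterior is Gaussian and its mode is its mean; see \cite{RZ} for a recent instance with white noise.

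\subsection{Contributions}

We replace continuity of $\Phi$ for the given data by a Lipschitz condition on its fluctuations in the subgaussian sense. The lower bound on $\Phi$ is replaced by a bound on the expected likelihood, which holds automatically for a likelihood ratio. We prove that under these conditions the conclusion of the main theorem of \cite{Kre} holds almost surely, for every Gaussian prior on a separable Hilbert space (Theorem~\ref{thm:main}). The assumptions of \cite{Kre} and \cite{Lam} are the special case without fluctuations.

For inverse problems, this removes the smoothing condition on the forward mapping (Theorem~\ref{thm:ip}). It suffices that the forward mapping, after whitening of the noise, is Lipschitz continuous on bounded sets with a linearly growing constant. Under any weaker modulus of continuity, or any faster growth, there are posteriors without even a weak mode (Theorem~\ref{thm:sharp}).

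On Banach spaces, the answer depends on the prior. We give a necessary and sufficient entropy condition for the result to hold along sequences of radii, and a sufficient condition for it to hold along all radii (Theorem~\ref{thm:banach}).

\subsection{Organization of this paper}

Section~\ref{sec:char} states and proves the variational characterization of modes. Section~\ref{sec:ip} applies it to inverse problems with additive noise, and Section~\ref{sec:sharp} presents forward mappings for which no mode exists. Technical proofs from these three sections are collected in Appendices~\ref{app:char}, \ref{app:ip}, and~\ref{app:sharp}.

\section{Variational characterization of modes for rough likelihoods}\label{sec:char}

\subsection{Modes and the Onsager--Machlup functional}

Let $(X,\norm{\cdot})$ be a nontrivial real separable Banach space. We write $B_r(x)$ for the open ball of radius $r$ around $x$ and $B_r:=B_r(0)$. Let $\mu$ be a Borel probability measure on $X$ with full support, and let $\Rad\subseteq(0,\infty)$ be a set of radii that accumulates at $0$. In the next two definitions, $r$ tends to $0$ within $\Rad$. We omit the words ``along $\Rad$'' if $\Rad=(0,\infty)$, which gives the usual notions \cite{DLSV,HB,AKLS}. Modes along subsets of radii are related to the partial modes of \cite{KLS}.

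\begin{definition}
A point $\hat x\in X$ is a \emph{(strong) mode} of $\mu$ along $\Rad$ if
\[ \lim_{r\to0}\frac{\mu(B_r(\hat x))}{\sup_{x\in X}\mu(B_r(x))}=1 . \]
It is a \emph{weak mode} along $\Rad$ if $\limsup_{r\to0}\mu(B_r(x))/\mu(B_r(\hat x))\le1$ for every $x\in X$.
\end{definition}

\begin{definition}
A function $I\colon X\to(-\infty,\infty]$, $I\not\equiv\infty$, is an \emph{Onsager--Machlup functional} of $\mu$ along $\Rad$ if
\[ \lim_{r\to0}\frac{\mu(B_r(x))}{\mu(B_r(h))}=\exp(I(h)-I(x))\quad\text{for all }x,h\in X\text{ with }I(h)<\infty . \]
\end{definition}

Every mode is a weak mode. Since we allow $I(x)=\infty$, the second definition includes the $M$-property of \cite{AKLS}.

\subsection{Bayesian set-up}

The prior $\mu_0$ is a centered Gaussian measure on $X$ with full support. The following facts can be found in \cite{Bog}. The closed unit ball $K$ of the Cameron--Martin space $(E,\norm{\cdot}_E)$ is compact in $X$, and we put $\sigma:=\max_{h\in K}\norm h$. For $h\in E$, the measure $\mu_0(\cdot-h)$ has the $\mu_0$-density $\exp(\hat h-\frac12\norm h_E^2)$, where $\hat h$ is a measurable linear functional with distribution $\mathcal N(0,\norm h_E^2)$. For $x\in X$ and $h\in E$,
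\begin{equation}\label{eq:anderson}
\mu_0(B_r(x))\le\mu_0(B_r),\qquad \mu_0(B_r(h))\ge e^{-\norm h_E^2/2}\mu_0(B_r).
\end{equation}
The first estimate is Anderson's inequality. The function $\varphi(r):=-\log\mu_0(B_r)$ is a decreasing homeomorphism of $(0,\infty)$. We denote by $\nu_r:=\mu_0(\,\cdot\mid B_r)$ the prior conditioned on $B_r$.

We fix an orthonormal basis $(b_k)$ of $E$ with $\hat b_k\in X^*$. Let $E_n$ be the span of $b_1,\dots,b_n$ and $P_nu:=\sum_{k\le n}\hat b_k(u)b_k$, so that $P_nu\to u$ for $\mu_0$-almost all $u$. Let $D$ be the rational span of the $b_k$. If $X$ is finite-dimensional, these sequences terminate.

The data $y$ is a random element with distribution $\Pr$ and expectation $\Ex$. Given a jointly measurable real function $\Phi(u,y)$, the posterior is
\[ \mu^y(\di u)=Z^{-1}e^{-\Phi(u,y)}\mu_0(\di u),\qquad Z=\int_Xe^{-\Phi(u,y)}\mu_0(\di u). \]
We usually suppress $y$ in the notation.

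\begin{assumption}\label{ass:phi}
We have $\Phi(u,y)=m(u)+V(u,y)$ with a continuous function $m\colon X\to\R$, and the following two conditions hold.
\begin{enumerate}
\item There is $L>0$ such that for all $u,v\in X$ and $t>0$,
\[ \Pr\big[\,|V(u)-V(v)|>tL(1+\norm u+\norm v)\norm{u-v}\,\big]\le2e^{-t^2}. \]
\item There are $C_0\in\R$ and $0\le\alpha<1/(2\sigma^2)$ such that $\Ex\, e^{-\Phi(u)}\le e^{C_0+\alpha\norm u^2}$ for all $u\in X$.
\end{enumerate}
\end{assumption}

Adding a function of $y$ to $\Phi$ does not change $\mu^y$. If $e^{-\Phi(u,\cdot)}$ is normalized to be the likelihood ratio with respect to $\Pr$, then (ii) holds with $C_0=\alpha=0$. In general, (ii) gives $\Ex Z<\infty$, because $e^{\alpha\norm{\cdot}^2}$ is $\mu_0$-integrable for $\alpha<1/(2\sigma^2)$, see \cite[Sect.~3.1]{LT}. Hence $\mu^y$ is well defined almost surely.

\subsection{Main result}

\begin{theorem}\label{thm:main}
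Let $X$ be a separable Hilbert space and let Assumption~\ref{ass:phi} hold. Then the following statements are true for almost all $y$.
\begin{enumerate}
\item The restriction of $\Phi$ to $D$ has a unique extension $\bar\Phi\colon E\to\R$ that is $\norm{\cdot}$-continuous on $\norm{\cdot}_E$-bounded sets. The functional
\[ I(x):=\bar\Phi(x)+\tfrac12\norm x_E^2\quad\text{for }x\in E,\qquad I(x):=\infty\quad\text{for }x\notin E, \]
has compact sublevel sets in $X$ and is an Onsager--Machlup functional of $\mu^y$.
\item The posterior $\mu^y$ has a mode.
\item The modes of $\mu^y$, its weak modes, and the minimizers of $I$ coincide.
\item If $\mu^y(B_r(x_r))/\sup_x\mu^y(B_r(x))\to1$ as $r\to0$, then the distance from $x_r$ to the set of modes tends to $0$.
\end{enumerate}
\end{theorem}

Under Assumption~\ref{ass:phi}, $\Phi$ is continuous in probability. Therefore $\bar\Phi(h)=\Phi(h)$ almost surely for each $h\in E$, that is, $\bar\Phi$ is the continuous modification of $\Phi$ on $E$.

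To state the result for Banach spaces, let $e_n(T)$ denote the infimum of all $\eps$ such that $T\subseteq X$ can be covered by fewer than $2^{2^n}$ balls of radius $\eps$. The decisive condition is
\begin{equation}\label{eq:entropy}
\sum_{n\ge0}2^ne_n(K)^2<\infty .
\end{equation}
In the usual indexing, it says that the entropy numbers of the embedding $E\to X$ are square summable.

\begin{theorem}\label{thm:banach}
Let $X$ be a separable Banach space and let $(r_j)$ be a positive sequence with $r_j^2\log j\to0$, for example $r_j=1/j$.
\begin{enumerate}[label={(\alph*)}]
\item If \eqref{eq:entropy} and Assumption~\ref{ass:phi} hold, then statements (i)--(iv) of Theorem~\ref{thm:main} are true almost surely along $\Rad=\{r_j:j\in\N\}$.
\item If, in addition, $r^2\log\varphi(r)\to0$ as $r\to0$, then they are true almost surely with $\Rad=(0,\infty)$. This condition and \eqref{eq:entropy} both follow from $\int_0^1r\log^+\varphi(r)\,\di r<\infty$.
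\item If \eqref{eq:entropy} fails, then there is a $\Phi$ satisfying Assumption~\ref{ass:phi} such that almost surely $\mu^y$ has no weak mode along $\{r_j:j\in\N\}$, and hence no weak or strong mode. It arises from a bounded, Lipschitz continuous forward mapping observed in white Gaussian noise.
\end{enumerate}
\end{theorem}

Part (b) covers every prior with $\varphi(r)=O(r^{-p})$ for some $p$, and even with $\varphi(r)=O(\exp(r^{-p}))$ for some $p<2$.

\begin{remark}\label{rem:det}
For $V=0$, Assumption~\ref{ass:phi} says that $\Phi$ is continuous and $\Phi\ge-C_0-\alpha\norm{\cdot}^2$. This includes the assumptions of \cite{Kre} and \cite{Lam}. In this case our proof needs no condition on $X$ or $K$, see Remark~\ref{rem:det2}.
\end{remark}

\subsection{Proof of the main result}

The proofs in \cite{DLSV,Kre,KW,Lam} extract a convergent sequence of almost optimal centers and then treat $\Phi$ as nearly constant on the balls around them. The second step is not available here, and we argue as follows instead.
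\begin{enumerate}
\item We bound the posterior mass of every ball, uniformly in its center, by an average over the \emph{centered} ball (Proposition~\ref{prop:anderson}).
\item We deduce a criterion for fixed data that only involves the measures $\nu_r$ (Theorem~\ref{thm:crit}).
\item We sample all the measures $\nu_r$ at once from a small random set (Lemma~\ref{lem:sample}).
\item We verify the criterion almost surely by chaining over sums of this set and balls in $E$.
\end{enumerate}
Throughout, we use the normalized ball mass
\[ \varrho_r(x):=\frac{Z\mu^y(B_r(x))}{\mu_0(B_r)}=\frac1{\mu_0(B_r)}\int_{B_r(x)}e^{-\Phi}\,\di\mu_0 . \]

The first step is a weighted form of Anderson's inequality. Its proof adapts the infimal convolution argument of Maurey \cite{Mau} and of Bobkov and Ledoux \cite{BL}. For Pr\'ekopa--Leindler inequalities on Wiener space, see also \cite{FU}.

\begin{proposition}\label{prop:anderson}
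Let $r>0$ and $x\in X$, and let $\Phi,g\colon X\to\R$ be Borel functions with $g^-\in L^1(\nu_r)$. Suppose that for every $h\in E$,
\begin{equation}\label{eq:minorant}
g(\xi)\le\Phi(\xi+h)+\tfrac12\norm h_E^2\quad\text{for $\mu_0$-almost all }\xi\in B_r\text{ with }\xi+h\in B_r(x).
\end{equation}
Then $\varrho_r(x)\le\exp\big(-\int g\,\di\nu_r\big)$.
\end{proposition}

\begin{proof}
By truncation and monotone convergence, we may assume that $g$ and $-\Phi$ are bounded from above. Let $s,t>0$ with $s+t=1$ and set
\[ f_0:=\mathbf 1_{B_r(tx)},\qquad f_1:=\mathbf 1_{B_r}e^{tg},\qquad f_2:=\mathbf 1_{B_r(x)}e^{-s\Phi}. \]
Under $\mu_0$, the vector $P_n\xi$ has the standard Gaussian distribution $\gamma_n$ on $E_n$ and is independent of $w=\xi-P_n\xi$. We use \eqref{eq:minorant}, Fubini's theorem, the inclusion $sB_r+tB_r(x)\subseteq B_r(tx)$, and the identity
\[ \norm{sz+tz'}_E^2=s\norm z_E^2+t\norm{z'}_E^2-st\norm{z-z'}_E^2 . \]
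They show that for almost all $w$ and almost all $(z,z')\in E_n^2$,
\[ f_0(w+sz+tz')e^{-\norm{sz+tz'}_E^2/2}\ge\big(f_1(w+z)e^{-\norm z_E^2/2}\big)^s\big(f_2(w+z')e^{-\norm{z'}_E^2/2}\big)^t . \]
The Pr\'ekopa--Leindler inequality states that $p_0(sz+tz')\ge p_1(z)^sp_2(z')^t$ implies $\int p_0\ge(\int p_1)^s(\int p_2)^t$ for nonnegative measurable functions on $\R^n$. By \cite[Sect.~3]{BrL}, it suffices that the hypothesis holds for almost all $(z,z')$. Hence the functions $f_{i,n}(\xi):=\int f_i(\xi-P_n\xi+z)\,\gamma_n(\di z)$ satisfy $f_{0,n}\ge f_{1,n}^sf_{2,n}^t$ almost everywhere.

Now $f_{i,n}$ is the conditional expectation of $f_i$ given $(\hat b_k)_{k>n}$. It converges almost everywhere to $\int f_i\,\di\mu_0$ by the reverse martingale theorem and Kolmogorov's zero--one law. Together with Anderson's inequality, this yields
\[ \mu_0(B_r)\ge\mu_0(B_r(tx))\ge\Big(\int_{B_r}e^{tg}\,\di\mu_0\Big)^s\Big(\int_{B_r(x)}e^{-s\Phi}\,\di\mu_0\Big)^t . \]
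We divide by $\mu_0(B_r)$, apply Jensen's inequality to the first factor, and take the $t$-th root:
\[ \frac1{\mu_0(B_r)}\int_{B_r(x)}e^{-s\Phi}\,\di\mu_0\le\exp\Big(-s\int g\,\di\nu_r\Big). \]
Letting $s\to1$ completes the proof.
\end{proof}

For $R>0$ and $\kappa<\frac12$, define the Borel functions
\[ \Delta_R(\xi):=\sup_{h\in D,\ \norm h_E<R}|\Phi(\xi+h)-\Phi(h)|,\qquad S(\xi):=\sup_{h\in D}\big(-\Phi(\xi+h)-\kappa\norm h_E^2\big)^+ . \]

\begin{theorem}\label{thm:crit}
Let $X$ be a separable Banach space and let $\Phi\colon X\to\R$ be a Borel function with $Z<\infty$. Suppose that, as $r\to0$ within $\Rad$,
\begin{align}
&\nu_r(\Delta_R>\delta)\to0\quad\text{for all }R,\delta>0,\label{eq:crit1}\\
&\limsup\int S^2\,\di\nu_r<\infty\quad\text{for some }\kappa<\tfrac12.\label{eq:crit2}
\end{align}
Then statements (i)--(iv) of Theorem~\ref{thm:main} hold along $\Rad$.
\end{theorem}

\begin{proof}
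Fix $C>0$ such that $\int S^2\di\nu_r\le C^2$ for all small $r\in\Rad$.

\emph{Step 1: the functional $I$.} If $(h_j)$ is bounded in $E$ and $h_j\to h$ in $X$, then $h\in E$ and
\begin{equation}\label{eq:transl}
\Phi(\cdot+h_j)\to\Phi(\cdot+h)\quad\text{in $\mu_0$-measure.}
\end{equation}
This is clear for continuous functions. It extends to Borel functions by Lusin's theorem, since the Cameron--Martin formula gives $\mu_0(A-h)\le e^{\norm h_E^2/2}\mu_0(A)^{1/2}$ for all Borel sets $A$.

Suppose in addition that $h_j\in D$ and $\norm{h_j}_E<R$. For $\delta>0$, the set $\{\Delta_R\le\delta\}$ has positive measure by \eqref{eq:crit1}. For large $i,j$, it therefore contains a point $\xi$ with $|\Phi(\xi+h_i)-\Phi(\xi+h_j)|\le\delta$, so that $|\Phi(h_i)-\Phi(h_j)|\le3\delta$. Thus $\bar\Phi(h):=\lim\Phi(h_j)$ exists, and interlacing two sequences shows that it only depends on $h$. Approximating $h\in E$ in $\norm{\cdot}_E$ by elements of $D$ and using \eqref{eq:transl}, we obtain for each $h\in E$ and almost all $\xi$
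\begin{equation}\label{eq:ae}
|\Phi(\xi+h)-\bar\Phi(h)|\le\Delta_R(\xi)\quad\text{if }\norm h_E<R,\qquad \Phi(\xi+h)\ge-S(\xi)-\kappa\norm h_E^2 .
\end{equation}
With the first estimate, the preceding argument applies to sequences in $E$ and proves the asserted continuity of $\bar\Phi$. The set $\{\Delta_R\le1,\ S\le2C\}$ has positive $\nu_r$-measure for small $r$, so \eqref{eq:ae} also gives
\[ I(h)\ge(\tfrac12-\kappa)\norm h_E^2-1-2C . \]
Since $K$ is compact, $\norm{\cdot}_E$ is lower semicontinuous on $X$, and the sublevel sets of $I$ are compact. In particular, $I$ has a minimizer.

\emph{Step 2: lower bound.} Let $\norm h_E<R$ and $\delta>0$. The set $A:=\{\xi:\Delta_R(\xi)\le\delta,\ \Delta_R(-\xi)\le\delta\}$ is symmetric, and $\nu_r(A)\to1$. By the Cameron--Martin formula, \eqref{eq:ae}, and $\cosh\ge1$,
\[ \varrho_r(h)=\int e^{-\Phi(\xi+h)-\hat h(\xi)-\norm h_E^2/2}\,\nu_r(\di\xi)\ge e^{-I(h)-\delta}\int_Ae^{-\hat h}\,\di\nu_r\ge e^{-I(h)-\delta}\nu_r(A). \]
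Hence $\liminf\varrho_r(h)\ge e^{-I(h)}$.

\emph{Step 3: upper bound.} We claim that for every nonempty closed set $A\subseteq X$,
\begin{equation}\label{eq:upper}
\limsup_{r\to0}\sup_{x\in A}\varrho_r(x)\le\exp\big(-\inf\nolimits_AI\big).
\end{equation}
Let $a<\inf_AI$ be real and $\delta>0$, and let $R$ be so large that $\beta:=(\frac12-\kappa)R^2-a>0$. Put
\[ U:=\{\Delta_R\le\delta,\ S\le\beta\},\qquad g:=(a-\delta)\mathbf 1_U-S\,\mathbf 1_{X\setminus U}. \]
For small $r$, the function $g$ is finite $\nu_r$-almost everywhere, and $I>a$ on the $2r$-neighborhood of $A$, because $\{I\le a\}$ is compact and disjoint from $A$. We check \eqref{eq:minorant} for $x\in A$. If $\xi\in B_r$ and $\xi+h\in B_r(x)$, then $\norm{h-x}<2r$ and thus $I(h)>a$. By \eqref{eq:ae}, for almost all such $\xi$,
\[ \Phi(\xi+h)+\tfrac12\norm h_E^2\ge
\begin{cases}
I(h)-\delta\ge a-\delta&\text{if }\xi\in U,\ \norm h_E<R,\\
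(\frac12-\kappa)R^2-\beta=a&\text{if }\xi\in U,\ \norm h_E\ge R,\\
-S(\xi)&\text{if }\xi\notin U.
\end{cases} \]
Proposition~\ref{prop:anderson} and the Cauchy--Schwarz inequality now yield
\[ \sup_{x\in A}\varrho_r(x)\le\exp\big(-(a-\delta)\nu_r(U)+C\,\nu_r(X\setminus U)^{1/2}\big). \]
We have $\limsup\nu_r(X\setminus U)\le C^2/\beta^2$ by \eqref{eq:crit1} and Chebyshev's inequality. Letting $r\to0$, $R\to\infty$, $\delta\to0$, and $a\to\inf_AI$, in this order, proves \eqref{eq:upper}.

\emph{Step 4: conclusion.} Step 2 and \eqref{eq:upper} with $A=\{x\}$ and $A=X$ show that
\[ \varrho_r(x)\to e^{-I(x)}\quad\text{for all }x\in X,\qquad\sup_{x\in X}\varrho_r(x)\to e^{-\min I}. \]
This proves (i)--(iii). For (iv), apply \eqref{eq:upper} to the set $A$ of points at distance at least $\delta$ from the minimizers. By compactness of the sublevel sets, $\inf_AI>\min I$.
\end{proof}

\begin{remark}\label{rem:det2}
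If $V=0$, then $\Delta_R\to0$ uniformly as $\xi\to0$, because $RK$ is compact, and $S$ is bounded on $B_1$ for $\alpha\sigma^2<\kappa<\frac12$. So Theorem~\ref{thm:crit} applies on every separable Banach space.
\end{remark}

To treat $V\ne0$, we use the tails of Talagrand's chaining functional \cite{Tal,Dir}. For $T\subseteq X$ and $k\ge0$, let
\[ \Gamma_k(T):=\inf\sup_{u\in T}\sum_{n\ge k}2^{n/2}\dist(u,T_n), \]
where the infimum runs over all nonempty sets $T_n\subseteq X$ with $|T_n|<2^{2^n}$. The functional $\Gamma_k$ is monotone and homogeneous in $T$ and nonincreasing in $k$. Using the sets $T_{n-1}+T'_{n-1}$, we see that
\begin{equation}\label{eq:sum}
\Gamma_{k+1}(T+T')\le\sqrt2\,\big(\Gamma_k(T)+\Gamma_k(T')\big).
\end{equation}
The following three lemmas are proved in Appendix~\ref{app:char}.

\begin{lemma}\label{lem:chain}
Let $V$ satisfy Assumption~\ref{ass:phi}~(i), let $T\subseteq X$ be countable and bounded, let $\gamma>\Gamma_k(T)$, and put $\Lambda:=L(1+2\gamma+2\sup_{u\in T}\norm u)$. There is a random variable $U\ge0$ with $\Pr[U>t]\le\exp(-2^{k-1}t^2)$ for $t\ge4$ such that almost surely
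\[ |V(u)-V(v)|\le\Lambda U\big(6\gamma+2^{k/2}\norm{u-v}\big)\quad\text{for all }u,v\in T . \]
\end{lemma}

\begin{lemma}\label{lem:entropy}
\begin{enumerate}
\item The sequence $2^{n/2}e_n(K)$ is bounded. If $\int_0^1r\log^+\varphi(r)\,\di r<\infty$, then \eqref{eq:entropy} holds and $r^2\log\varphi(r)\to0$.
\item If $X$ is a Hilbert space, then \eqref{eq:entropy} holds.
\item If \eqref{eq:entropy} holds, then $\Gamma_k(K)\to0$ as $k\to\infty$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:sample}
Let $X$, $\mu_0$, and $\Rad$ be as in Theorem~\ref{thm:main} or as in Theorem~\ref{thm:banach}~(a) or~(b). For every $\eps>0$, there are $\rho>0$ and countably many $X$-valued random variables $\xi_i$ on an auxiliary probability space, with expectation $\Ex'$, that have the following properties.
\begin{enumerate}
\item Almost surely, the set $\Cs:=\{0\}\cup\{\xi_i\}_i$ satisfies $\sup_{\xi\in\Cs}\norm\xi\le\eps$ and $\Gamma_0(\Cs)\le\eps$.
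\item For every Borel function $H\colon X\to[0,\infty]$,
\[ \sup_{r\in\Rad,\ r\le\rho}\int H\,\di\nu_r\le2\,\Ex'\sup_{\xi\in\Cs}H(\xi). \]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} and of Theorem~\ref{thm:banach}~(a) and~(b)]
By Lemma~\ref{lem:entropy}, we have $\Gamma_k(K)\to0$ in all cases, and the last sentence of (b) holds. We show that \eqref{eq:crit1} and \eqref{eq:crit2} hold almost surely. By Fubini's theorem, we may estimate $\Ex\sup_{\xi\in\Cs}H(\xi,y)$ for a fixed realization of $\Cs$, provided that the bound does not depend on it. Suprema over $r$ are measurable, as $r\mapsto\int H\di\nu_r$ is left-continuous.

\emph{Ad \eqref{eq:crit1}.} Fix $R\in\N$. The contribution of $m$ to $\Delta_R(\xi)$ tends to $0$ as $\xi\to0$, since $RK$ is compact. Let $\Delta_R^V$ be defined like $\Delta_R$ with $V$ in place of $\Phi$. Take $\Cs$ from Lemma~\ref{lem:sample} with $\eps\le1$. By \eqref{eq:sum}, we can apply Lemma~\ref{lem:chain} with index $k+1$ to
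\[ T=\Cs+(D\cap RK),\qquad\gamma=2\big(\eps+R\,\Gamma_k(K)\big). \]
Here $\Lambda$ is bounded by a constant $\Lambda_R$ independent of $k$, $\eps$, and $\Cs$, and $\Ex U\le5$. For $\xi\in\Cs$ and $h\in D\cap RK$, both $\xi+h$ and $h$ belong to $T$. Hence
\[ \Ex\limsup_{r\to0}\int\Delta_R^V\,\di\nu_r\le10\Lambda_R\big(12\eps+12R\,\Gamma_k(K)+2^{(k+1)/2}\eps\big). \]
Letting $\eps\to0$ and then $k\to\infty$ shows that the left-hand side vanishes. So \eqref{eq:crit1} holds almost surely, for all $R$ simultaneously.

\emph{Ad \eqref{eq:crit2}.} Take $\Cs$ from Lemma~\ref{lem:sample} with $\eps=1$. Put $\Phi':=\Phi+\alpha\norm{\cdot}^2$, so that $\Ex\,e^{-\Phi'(u)}\le e^{C_0}$. For $k\ge0$, let
\[ T^k:=\Cs+(D\cap2^kK),\qquad\gamma^k:=2\big(1+2^k\Gamma_k(K)\big),\qquad Y_k:=\sup_{u\in T^k}\big(-\Phi'(u)\big). \]
Then $\Gamma_{k+1}(T^k)<\gamma^k=o(2^k)$. In particular, $T^k$ is totally bounded and can be split into fewer than $2^{2^{k+1}}$ nonempty cells of diameter at most $2\cdot2^{-(k+1)/2}\gamma^k$. Apply Lemma~\ref{lem:chain} with index $k+1$, where $\Lambda=O(2^k)$. It shows that the oscillation of $V$ on each cell is at most
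\[ 8\Lambda\gamma^kU_k\le\eps_k4^kU_k,\qquad\text{where }\Pr[U_k>t]\le e^{-2^kt^2}\text{ for }t\ge4, \]
with a deterministic null sequence $(\eps_k)$ that does not depend on $\Cs$.

The continuous function $m+\alpha\norm{\cdot}^2$ is bounded on $T^k$. In each cell, choose a point at which it exceeds its infimum over the cell by at most $1$. Let $M_k$ be the maximum of $-\Phi'$ over these points, which do not depend on $y$. Then, by Markov's inequality,
\[ Y_k\le1+M_k+\eps_k4^kU_k,\qquad\Pr[M_k>t]\le2^{2^{k+1}}e^{C_0-t}. \]

Choose $\kappa\in(\alpha\sigma^2,\frac12)$ and $c,C_1>0$ such that $\alpha(1+\sigma t)^2-\kappa t^2\le C_1-c\max\{1,4t^2\}$ for all $t\ge0$. Assigning to $h\in D$ the least $k\ge0$ with $\norm h_E\le2^k$, we obtain
\[ \sup_{\xi\in\Cs}S(\xi)\le C_1+\sup_{k\ge0}\,(Y_k-c4^k)^+ . \]
For large $k$, we have
\[ (Y_k-c4^k)^+\le(M_k-c4^k/2)^++4^k(U_k-4)^+ . \]
The second moments of these two terms are at most $2\cdot2^{2^{k+1}}e^{C_0-c4^k/2}$ and $16^ke^{-2^k}$, and both bounds are summable. For each of the finitely many remaining $k$, the tail estimates bound $\Ex(Y_k^+)^2$ uniformly in $\Cs$. Thus $\Ex\sup_{\xi\in\Cs}S(\xi)^2$ is bounded uniformly in $\Cs$, and Lemma~\ref{lem:sample} gives $\Ex\limsup_{r\to0}\int S^2\di\nu_r<\infty$.

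Theorem~\ref{thm:crit} therefore applies for almost all $y$.
\end{proof}

\section{Bayesian inverse problems}\label{sec:ip}

Consider a measurement of $F(u)$, where $F$ maps $X$ into a separable Hilbert space $Y$. We assume that the additive noise has independent coefficients $\lambda_k^{1/2}\eta_k$ in an orthonormal basis $(f_k)$ of $Y$, where the $\eta_k$ have a common density $e^{-\ell}$. Constant $\lambda_k$ are allowed. After dividing by $\lambda_k^{1/2}$, the model reads
\[ y_k=G_k(u)+\eta_k,\qquad G_k(u):=\lambda_k^{-1/2}(F(u),f_k)_Y . \]
We assume that $G=(G_k)$ maps $X$ into $\ell^2$. For the noise distributions considered below, shifts in $\ell^2$ are admissible, and the negative log-likelihood with respect to pure noise is
\[ \Psi(u,y)=\sum_{k}\big(\ell(y_k-G_k(u))-\ell(y_k)\big). \]
Such series are set to $0$ where they diverge. The data is generated as $y_k=y_k^\dagger+\eta_k$ with an arbitrary $y^\dagger\in\ell^2$. This includes $y^\dagger=G(u^\dagger)$ for any true solution $u^\dagger\in X$, as well as misspecified models.

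\begin{theorem}\label{thm:ip}
Let the $\eta_k$ be standard Gaussian, or let $\ell$ be Lipschitz continuous. Suppose that there is $L_G>0$ with
\begin{equation}\label{eq:G}
\norm{G(u)-G(v)}_{\ell^2}\le L_G(1+\norm u+\norm v)\norm{u-v}\quad\text{for all }u,v\in X .
\end{equation}
Then $\Psi$ satisfies Assumption~\ref{ass:phi} after subtraction of a function of $y$. In particular, if $X$ is a Hilbert space, then for every prior $\mu_0$ and almost all $y$ the posterior has a mode, and its modes are the minimizers over $E$ of the continuous modification of
\[ u\mapsto\Psi(u,y)+\tfrac12\norm u_E^2 . \]
The same holds on Banach spaces under the conditions of Theorem~\ref{thm:banach}~(b).
\end{theorem}

The proof is given in Appendix~\ref{app:ip}.

\subsection{Gaussian noise}

For white noise, \eqref{eq:G} is a condition on $F\colon X\to Y$ itself, whereas \cite{Kre} requires Lipschitz continuity with values in the range of a Hilbert--Schmidt operator. The theorem covers all bounded linear operators, all Lipschitz continuous superposition operators on $L^2$, and bounded quadratic mappings such as autoconvolution on $L^2$ of the torus. For noise with covariance $Q$, the condition concerns $Q^{-1/2}F$, in place of $Q^{-1}F$ in \cite{Kre}. The conditions of \cite{Kre} do not restrict the growth of the local Lipschitz constants. Those cases remain covered by Remark~\ref{rem:det}, applied to fixed data.

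The following example lies outside the scope of \cite{Kre,Lam} for every version of the likelihood.

\begin{example}
Let $X=\ell^2$, $\mu_0=\bigotimes_k\mathcal N(0,\sigma_k^2)$ with $\sigma_k>0$ and $\sum_k\sigma_k^2<\infty$, $G(u)=(|u_k|)_k$, and $y^\dagger=0$. Then
\[ \Psi(u,y)=\tfrac12\norm u^2-\sum_ky_k|u_k| . \]
Almost surely, $\Psi$ is $\mu_0$-essentially unbounded from below on every ball $B_{2\delta}(x)$. Indeed, the series converges $\mu_0$-almost everywhere, and $s_n^2:=\sum_{k\le n}(y_k^+)^2\to\infty$. Choose a subset of $B_\delta(x)$ of positive measure on which the series converges and $\Psi$ is bounded. For given $n$, the signs of $u_1,\dots,u_n$ are constant on a further subset of positive measure. Shift it by $h\in E$, where $h_k=\delta\operatorname{sign}(u_k)y_k^+/s_n$ for $k\le n$ and $h_k=0$ otherwise. The shifted set lies in $B_{2\delta}(x)$, has positive measure, and on it $\Psi\le-\delta s_n+O(1)$.

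Nevertheless, Theorem~\ref{thm:ip} applies. Almost surely $\sum_k\sigma_k^2y_k^2<\infty$, so the series converges uniformly on bounded subsets of $E$ and is the continuous modification. Minimizing coordinatewise shows that the modes are exactly the sequences with
\[ |u_k|=\frac{\sigma_k^2}{1+\sigma_k^2}\,y_k^+\quad\text{for all }k . \]
\end{example}

\subsection{Laplacian and heavy-tailed noise}

Laplacian noise corresponds to $\ell(t)=\sqrt2|t|+\mathrm{const}$. In our notation, the conditions of \cite{Kre} for this case make $G$ Lipschitz continuous with values in $\ell^1$. Theorem~\ref{thm:ip} replaces $\ell^1$ by $\ell^2$, which is the full space of admissible shifts of the noise. It also applies to logistic, Student, and Cauchy noise, whose log-densities are Lipschitz continuous.

\section{Forward mappings without posterior modes}\label{sec:sharp}

As a condition that works for all priors, \eqref{eq:G} cannot be weakened, either at small or at large scales. In this section the noise is standard Gaussian and $y^\dagger=0=G(0)$, so that the model is well specified.

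\begin{theorem}\label{thm:sharp}
In each of the following cases, there are a prior $\mu_0$ on $X=\ell^2$ and a mapping $G\colon X\to\ell^2$ with the stated property such that almost surely $\mu^y$ has no weak mode, and hence no mode.
\begin{enumerate}
\item We are given a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and $\omega(t)/t\to\infty$ as $t\to0$, and
\[ \norm{G(u)-G(v)}_{\ell^2}\le\omega(\norm{u-v})\quad\text{for all }u,v\in X. \]
\item We are given a nondecreasing function $\lambda\colon[0,\infty)\to(0,\infty)$ with $\lambda(t)/t\to\infty$ as $t\to\infty$, and
\[ \norm{G(u)-G(v)}_{\ell^2}\le\lambda(\max\{\norm u,\norm v\})\norm{u-v}\quad\text{for all }u,v\in X. \]
\end{enumerate}
\end{theorem}

The mappings in this theorem and in Theorem~\ref{thm:banach}~(c) consist of many small bumps in orthogonal directions of the data space. The noise then favors some bumps by more than the prior penalizes them. The next lemma turns this into nonexistence of modes. All three proofs are in Appendix~\ref{app:sharp}.

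\begin{lemma}\label{lem:nomode}
Let $X$ be a separable Banach space and let $G\colon X\to\ell^2$ be continuous with $G(0)=0$. Suppose that every $u\ne0$ has a neighborhood on which all but finitely many $G_k$ vanish. If $J:=\Psi+\frac12\norm{\cdot}_E^2$ is almost surely unbounded from below on $E\setminus\{0\}$, then for each positive null sequence $(r_j)$, almost surely $\mu^y$ has no weak mode along $\{r_j:j\in\N\}$.
\end{lemma}

\section*{Conclusion}

The variational characterization of posterior modes does not depend on continuity of the likelihood. On Hilbert spaces it holds almost surely for every Gaussian prior once the fluctuations of the log-likelihood have subgaussian Lipschitz increments. Tikhonov--Phillips regularization is thus MAP estimation in the strong sense also for forward mappings that do not smooth, and the Lipschitz condition on these mappings is optimal over the class of all Gaussian priors.

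On Banach spaces, \eqref{eq:entropy} is the exact condition along sequences of radii. For the unrestricted limit $r\to0$, we have shown that it is necessary, and that it is sufficient if $r^2\log\varphi(r)\to0$. We have not decided the unrestricted case for priors on non-Hilbert spaces that satisfy \eqref{eq:entropy} but have still smaller ball probabilities.

\appendix

\section{Proofs of Section \ref{sec:char}}\label{app:char}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
This is the standard generic chaining argument, started at level $k$ as in \cite{Dir}. Choose sets $T_n$, $n\ge k$, with $|T_n|<2^{2^n}$ and nearest point maps $\pi_n\colon T\to T_n$ such that
\[ \sum_{n\ge k}2^{n/2}\norm{u-\pi_nu}\le\gamma\quad\text{for all }u\in T . \]
We may assume that $T_n=\pi_n(T)$. Then $L(1+\norm p+\norm q)\le\Lambda$ for all points $p,q$ of these sets. Let
\[ U:=\sup_{n\ge k}\ \max_{p\ne q\in T_n\cup T_{n+1}}\frac{|V(p)-V(q)|}{2^{n/2}\Lambda\norm{p-q}} . \]
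For $t\ge4$, a union bound gives
\[ \Pr[U>t]\le\sum_{n\ge k}4\cdot2^{2^{n+2}}e^{-2^nt^2}\le\sum_{n\ge k}e^{-2^n(t^2-5)}\le e^{-2^{k-1}t^2}. \]
Since $V(\pi_nu)\to V(u)$ in probability and $T$ is countable, almost surely
\[ |V(u)-V(\pi_ku)|\le\Lambda U\sum_{n\ge k}2^{n/2}\norm{\pi_nu-\pi_{n+1}u}\le2\Lambda U\gamma\quad\text{for all }u\in T . \]
Adding $|V(\pi_ku)-V(\pi_kv)|\le\Lambda U(2\gamma+2^{k/2}\norm{u-v})$ yields the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
Ad (i): We use the packing argument of Kuelbs and Li \cite{KL}. Define $\rho_n$ by $\varphi(\rho_n)=2^{n-2}$. Points of $2^{(n-1)/2}K$ at mutual distance at least $2\rho_n$ are the centers of disjoint balls of radius $\rho_n$. By \eqref{eq:anderson}, each of these balls has measure at least $\exp(-2^{n-1})$. So there are fewer than $2^{2^n}$ such points, and $2^{n/2}e_n(K)\le3\rho_n\le3\rho_0$. Moreover,
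\[ \sum_{n\ge0}\rho_n^2=\int_0^{\rho_0}2r\,\#\{n\ge0:2^{n-2}<\varphi(r)\}\,\di r\le\int_0^{\rho_0}2r\big(3+\log_2^+\varphi(r)\big)\,\di r , \]
and $r^2\log^+\varphi(r)\le\int_0^r2s\log^+\varphi(s)\,\di s$ by monotonicity.

Ad (ii): An ellipsoid in $\R^d$ with semiaxes $\sigma_k$ satisfies $\sum_n2^ne_n^2\le C\sum_k\sigma_k^2$ with a universal constant $C$, see \cite{Carl} and \cite[Sect.~3.1]{vH}. The set $K$ is an ellipsoid whose squared semiaxes are the eigenvalues of the trace class covariance operator. The estimate carries over to $K$ by finite-dimensional approximation and Fatou's lemma.

Ad (iii): If $B$ is the unit ball of a Hilbert space that is compactly embedded in $X$, then
\[ \Gamma_0(B)\le C\Big(\sum_{n\ge0}2^ne_n(B)^2\Big)^{1/2} \]
with a universal constant $C$. This is Talagrand's bound for $2$-convex sets, see \cite[Sect.~4.1]{Tal} and \cite[Sect.~4]{vH}. We apply it to $K_d:=K\cap E_d^\perp$, where the complement is taken in $E$. We have $e_n(K_d)\le\min\{e_n(K),\sup_{h\in K_d}\norm h\}$, and the supremum tends to $0$ by compactness of the embedding. So $\Gamma_0(K_d)\to0$ by dominated convergence. For fixed $d$, the numbers $e_n(K\cap E_d)$ decay doubly exponentially, whence $\Gamma_k(K\cap E_d)\to0$ as $k\to\infty$. Since $K\subseteq(K\cap E_d)+K_d$, the claim follows from \eqref{eq:sum}.
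\end{proof}

The Hilbert space case of Lemma~\ref{lem:sample} rests on a monotone coupling of the measures $\nu_r$. It is in the spirit of Efron's monotonicity theorem \cite{Efr}, which does not apply directly because squares of Gaussian variables do not have log-concave densities. Related likelihood ratio arguments for truncated Gaussian vectors appear in \cite{MO}.

\begin{lemma}\label{lem:coupling}
Let $X$ be a Hilbert space. There are random variables $\xi_r\sim\nu_r$, indexed by the positive rational numbers, such that almost surely
\begin{equation}\label{eq:coupling}
\norm{\xi_r-\xi_s}^2\le\norm{\xi_r}^2-\norm{\xi_s}^2\quad\text{for all }s<r .
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma_1^2\ge\sigma_2^2\ge\dots$ be the eigenvalues of the covariance operator and let $\zeta_k\sim\mathcal N(0,\sigma_k^2)$ be independent. We show by induction on $n$ that there are jointly measurable processes $S_1(t),\dots,S_n(t)$, nondecreasing in $t>0$, such that for each $t$ the vector $(S_k(t))_{k\le n}$ is distributed like $(\zeta_k^2)_{k\le n}$ conditioned on $\sum_{k\le n}\zeta_k^2<t$.

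For $z>0$, let $Q(z)$ be the probability that $\sum_{k<n}\zeta_k^2<z$, with $Q=1$ if $n=1$, and put $a:=1/(2\sigma_n^2)$. The conditional density of $\zeta_n^2$ is proportional to
\[ s^{-1/2}e^{-as}Q(t-s),\qquad0<s<t . \]
Let $q_t$ be its quantile function. We claim that both $q_t$ and $t-q_t$ are nondecreasing in $t$.

By Pr\'ekopa's theorem, $r\mapsto\log Q(r^2)$ is concave. It is also nondecreasing, so $\log Q$ is concave. Hence $Q(t'-s)/Q(t-s)$ is nondecreasing in $s\in(0,t)$ for $t<t'$. This likelihood ratio ordering implies $q_t\le q_{t'}$.

Next, scaling gives $Q(z)=c\,z^{(n-1)/2}e^{\psi(z)}$ with a constant $c>0$ and
\[ \psi(z)=\log\int_{\{w\in\R^{n-1}:\,|w|<1\}}\exp\Big(-z\sum_{k<n}\frac{w_k^2}{2\sigma_k^2}\Big)\di w , \]
where $\psi=0$ if $n=1$. The function $\psi$ is convex, and $\psi'\ge-a$ because $\sigma_n$ is the \emph{smallest} of $\sigma_1,\dots,\sigma_n$. The conditional density of $\zeta_n^2/t$ is proportional to
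\[ \beta^{-1/2}(1-\beta)^{(n-1)/2}\exp\big(-at\beta+\psi(t(1-\beta))\big),\qquad0<\beta<1 . \]
With $z=t(1-\beta)$, the mixed derivative $\partial_t\partial_\beta$ of the exponent equals $-a-\psi'(z)-z\psi''(z)\le0$. These densities therefore decrease in the likelihood ratio order, and $q_t/t$ is nonincreasing in $t$. So $t-q_t=t(1-q_t/t)$ is nondecreasing, as claimed.

Let $(S_k')_{k<n}$ be the processes for $n-1$ and let $\tau$ be independent and uniform on $(0,1)$. Then
\[ S_n(t):=q_t(\tau),\qquad S_k(t):=S_k'\big(t-q_t(\tau)\big)\quad\text{for }k<n, \]
have the required properties, which completes the induction.

Let $\xi_r^n\in X$ have the coefficients $\pm S_k(r^2)^{1/2}$, $k\le n$, in the eigenbasis, with independent symmetric signs that do not depend on $r$. Since $(\sqrt p-\sqrt q)^2\le p-q$ for $p\ge q\ge0$, the family $(\xi_r^n)_r$ satisfies \eqref{eq:coupling}. Spheres are $\mu_0$-null, so the law of $\xi_r^n$ converges weakly to $\nu_r$ as $n\to\infty$. The joint laws on the countable product of copies of $X$ are therefore tight. Any weak cluster point has the marginals $\nu_r$ and is concentrated on the closed set defined by \eqref{eq:coupling}.
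\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
In the setting of Theorem~\ref{thm:main}, choose a rational $\rho\in(0,\eps/3]$ and take the variables $\xi_r$, $r\le\rho$, from Lemma~\ref{lem:coupling}. Property (ii) is immediate for rational $r$ and extends to all $r\le\rho$ by left-continuity. By \eqref{eq:coupling}, any two points of $\Cs$ satisfy $\norm{\xi-\xi'}^2\le\big|\norm\xi^2-\norm{\xi'}^2\big|$. Splitting $[0,\rho^2]$ into $N$ equal intervals thus splits $\Cs$ into $N$ sets of diameter at most $\rho/\sqrt N$. Hence
\[ \Gamma_0(\Cs)\le\rho\sum_{n\ge0}2^{n/2}\big(2^{2^n}-1\big)^{-1/2}\le3\rho . \]

In the setting of Theorem~\ref{thm:banach}~(a), choose $j_0\ge2$ such that $4r_j\sqrt{\log_2(j+1)}\le\eps$ for $j\ge j_0$, and choose $\rho<\min_{j<j_0}r_j$. Take independent $\xi_j\sim\nu_{r_j}$ for $j\ge j_0$. Then (ii) holds, even without the factor $2$. The sets $T_n:=\{0\}\cup\{\xi_j:j_0\le j\le2^{2^n}-2\}$ satisfy
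\[ \sum_{n\ge0}2^{n/2}\dist(\xi_j,T_n)\le r_j\sum_{n:\,2^{2^n}\le j+1}2^{n/2}\le4r_j\sqrt{\log_2(j+1)}\le\eps . \]

In the setting of Theorem~\ref{thm:banach}~(b), apply the preceding construction to the radii defined by $\mu_0(B_{r_j})=2^{-j}$. They satisfy $r_j^2\log j\to0$, and $\nu_r\le2\nu_{r_j}$ for $r_{j+1}<r\le r_j$. So (ii) holds for all $r\le r_{j_0}$.
\end{proof}

\section{Proofs of Section \ref{sec:ip}}\label{app:ip}

\begin{proof}[Proof of Theorem~\ref{thm:ip}]
For $z\in\ell^2$, consider
\[ \Xi(z):=\sum_k\big(\ell(\eta_k-z_k)-\ell(\eta_k)\big). \]
We show that this series converges almost surely, that its mean $M(z)$ is continuous on $\ell^2$, and that there is $c>0$ such that
\begin{equation}\label{eq:hoeffding}
\Pr\big[\,|\Xi(z)-M(z)-\Xi(z')+M(z')|>ct\norm{z-z'}_{\ell^2}\big]\le2e^{-t^2}\quad\text{for all }t>0 .
\end{equation}
For Gaussian noise, $\Xi(z)=\frac12\norm z_{\ell^2}^2-\sum_k\eta_kz_k$, and all three claims are clear.

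Now let $\ell$ have Lipschitz constant $l$, and put $p:=e^{-\ell}$ and $d(s):=\Ex[\ell(\eta_1-s)-\ell(\eta_1)]$. We have $\int\ell'p=0$ and $\norm{p'}_{L^1}\le l$, so that
\[ |d'(s)|=\Big|\int_\R\ell'(x)\big(p(x+s)-p(x)\big)\,\di x\Big|\le l^2|s| . \]
Hence $M(z)=\sum_kd(z_k)$ is finite and continuous on $\ell^2$. The terms of $\Xi(z)$ are independent and bounded by $l|z_k|$, so the series converges almost surely and in $L^2$. The terms of $\Xi(z)-\Xi(z')$ are bounded by $l|z_k-z_k'|$, and Hoeffding's inequality gives \eqref{eq:hoeffding}.

In both cases, $M(z)$ is the sum of the Kullback--Leibler divergences of the shifted coordinates. Its finiteness and Kakutani's theorem show that shifts in $\ell^2$ are admissible, with density $e^{-\Xi(z)}$. In particular, $\Ex\,e^{-\Xi(z)}=1$.

Set $\Phi(u,y):=\Psi(u,y)+\Xi(-y^\dagger)$. For each $u$, almost surely $\Phi(u)=\Xi(G(u)-y^\dagger)$. With $m(u):=M(G(u)-y^\dagger)$ and $V:=\Phi-m$, Assumption~\ref{ass:phi}~(i) follows from \eqref{eq:G} and \eqref{eq:hoeffding}, and (ii) holds with $C_0=\alpha=0$. The remaining assertions follow from Theorems~\ref{thm:main} and~\ref{thm:banach}.
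\end{proof}

\section{Proofs of Section \ref{sec:sharp}}\label{app:sharp}

\begin{proof}[Proof of Lemma~\ref{lem:nomode}]
Here $\Psi(u)=\frac12\norm{G(u)}_{\ell^2}^2-\sum_k\eta_kG_k(u)$ is continuous on $X\setminus\{0\}$, and $\Ex\,e^{-\Psi(u)}=1$. Thus $Z<\infty$ almost surely. By \eqref{eq:anderson},
\[ \liminf_{r\to0}\varrho_r(h)\ge e^{-J(h)}\quad\text{for }h\in E\setminus\{0\},\qquad\limsup_{r\to0}\varrho_r(x)\le e^{-\Psi(x)}\quad\text{for }x\ne0 . \]
Since $\Ex\varrho_r(0)=1$, Fatou's lemma gives $\liminf_j\varrho_{r_j}(0)<\infty$ almost surely. So almost surely $\liminf_j\varrho_{r_j}(x)<\infty$ for every $x\in X$. Choosing $h$ with $e^{-J(h)}$ larger than this value, we get $\limsup_j\varrho_{r_j}(h)/\varrho_{r_j}(x)>1$. Hence $x$ is not a weak mode.
\end{proof}

In the remaining proofs, the coordinates of $G$ and of the noise are indexed by a countable family of points $p$. We use the following consequence of the Gaussian tail estimate.
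\begin{quote}
$(\ast)$ For large $d$, the maximum of at least $2^{d/2-1}$ independent standard Gaussian variables exceeds $\sqrt d/2$ with probability at least $1-e^{-d}$.
\end{quote}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
After halving $\omega$ and $\lambda$, it suffices to obtain the stated estimates up to a factor $2$. For $d\ge2$, the unit sphere of $\R^d$ contains a set $\Theta_d$ of at least $2^{d-1}$ points at mutual distance at least $\frac12$. To see this, lift a maximal $\frac12$-separated subset of the unit ball of $\R^{d-1}$ to the sphere.

Let $X$ be the Hilbert sum of $\R$, with unit vector $u_0$, and of blocks $\R^{d_j}$, $j\in\N$. The prior has variance $1$ on $\R$ and covariance $s_j^2\,\mathrm{Id}$ on the $j$-th block, where $\sum_jd_js_j^2<\infty$. In both constructions the $G_p$ are supported in disjoint balls, so $G(u)-G(v)$ has at most two nonzero coordinates.

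Ad (i): Choose $0<s_j\le2^{-j}$ so small that
\[ a_j:=\omega(s_j/4)\ge4^js_j,\qquad d_j:=\lceil4^{-j}s_j^{-2}\rceil\ge j+1 . \]
Then $d_js_j^2\le2\cdot4^{-j}$ and $a_j\sqrt{d_j}\ge2^j$. For $p=s_j\theta$ with $\theta\in\Theta_{d_j}$ in the $j$-th block, put
\[ G_p(u):=\omega\big((s_j/4-\norm{u-p})^+\big). \]
The balls $B_{s_j/4}(p)$ are disjoint, avoid $0$, and accumulate only at $0$. Each $G_p$ has modulus of continuity $\omega$ by subadditivity. By $(\ast)$ and the Borel--Cantelli lemma, almost surely every late block contains a point $p$ with
\[ J(p)=\tfrac12a_j^2-a_j\eta_p+\tfrac12\le\tfrac12a_j^2+\tfrac12-2^{j-1}\to-\infty . \]
So Lemma~\ref{lem:nomode} applies.

Ad (ii): Choose positive integers $R_j$ with $R_{j+1}\ge2R_j$ and $\lambda(R_j)\ge12\cdot2^jR_j$. Set
\[ d_j:=32R_j^2,\qquad s_j:=12/\lambda(R_j)\le1,\qquad a_j:=\sqrt{d_j}/2,\qquad\delta_j:=R_js_j/4 . \]
Then $d_js_j^2\le32\cdot4^{-j}$. For $p=R_j(2u_0+s_j\theta)$ with $\theta\in\Theta_{d_j}$ in the $j$-th block, put
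\[ G_p(u):=a_j\big(1-\norm{u-p}/\delta_j\big)^+ . \]
The balls $B_{\delta_j}(p)$ are disjoint and lie outside $B_{R_j}$, and $G_p$ has Lipschitz constant $a_j/\delta_j\le\lambda(R_j)$. This gives the required estimate. We have $\norm p_E^2=5R_j^2$. As before, almost surely every late block contains a point $p$ with
\[ J(p)\le\frac{d_j}8-\frac{d_j}4+\frac52R_j^2=-\frac32R_j^2 , \]
and Lemma~\ref{lem:nomode} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:banach}~(c)]
We build trees of nested balls. Such trees, and the selection of levels in Step 1, are familiar from the theory of chaining \cite{Tal}. Write $e_n:=e_n(K)>0$ and $a_n:=2^{n/2}e_n$. The sequence $(a_n)$ is bounded by Lemma~\ref{lem:entropy}, and $\sum_na_n^2=\infty$.

\emph{Step 1: levels.} Let $\J$ be the set of all $n$ such that $a_k\le2^{|k-n|/8}a_n$ for every $k$. Given $k$, an index $n$ that maximizes $2^{-|k-n|/8}a_n$ belongs to $\J$ and satisfies $a_k\le2^{-|k-n|/8}a_n$. Hence $\sum_{n\in\J}a_n^2=\infty$. Passing to a residue class, we may assume that the elements of $\J$ are at least $2$ and differ by at least $24$. Put
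\[ t_n:=a_n/64,\qquad\delta_n:=t_ne_n=2^{-n/2}a_n^2/64 . \]
For $n<n'$ in $\J$, we have $\delta_{n'}\le2^{-(n'-n)/4}\delta_n\le\delta_n/64$.

\emph{Step 2: children.} Let $n\in\J$. By the definition of $e_n$, the set $K$ contains $2^{2^n}$ points at mutual distance at least $e_n/2$. Since $e_{n-1}<2e_n$, at least $2^{2^{n-1}}$ of them lie in one ball of radius $2e_n$. Subtracting one of these, we obtain a set $\Theta\subseteq2K$ of at least $2^{2^{n-1}}$ points with norm at most $4e_n$ and mutual distance at least $e_n/2$.

Given $q\in E$, one of the two sets $\Theta$ and $-\Theta$ contains at least $2^{2^{n-1}-1}$ points $\theta$ with $(q,\theta)_E\le0$. We call the corresponding points $p=q+t_n\theta$ the \emph{children of $q$ at level $n$}. They are at mutual distance at least $\delta_n/2$ and satisfy
\[ \norm{p-q}\le4\delta_n,\qquad\norm p_E^2\le\norm q_E^2+4t_n^2 . \]

\emph{Step 3: the mapping.} Let $z_i:=2^{-i}b_1$. The balls $B_{\norm{z_i}/4}(z_i)$ are disjoint, avoid $0$, and accumulate only at $0$. Choose disjoint finite sets $\J_i\subseteq\J$ such that $\sum_{n\in\J_i}a_n^2\ge i$ and $5\delta_n\le\norm{z_i}/4$ for all $n\in\J_i$. Grow a finite tree from each root $z_i$ by forming children at the levels of $\J_i$ in increasing order. Different nodes count as different indices even if they occupy the same point. For each node $p$ of level $n$ other than a root, let
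\[ G_p(u):=\min\big\{\delta_n/8,\ (\delta_n/4-\norm{u-p})^+\big\}. \]
The balls $B_{\delta_n/4}(p)$ of siblings are disjoint. Each of them lies within distance $5\delta_n$ of the parent $q$. It is thus contained in the ball on which $G_q$ is maximal, or in $B_{\norm{z_i}/4}(z_i)$ if $q=z_i$.

Consequently, the shells $\{\delta_n/8<\norm{u-p}<\delta_n/4\}$ are pairwise disjoint. At almost every point of a line segment, at most one $G_p$ therefore has a nonzero derivative along the segment. It follows that $G=(G_p)_p$ is $1$-Lipschitz continuous into $\ell^2$. It is bounded because $\sum_{n\in\J}\delta_n^2<\infty$, and it has the local finiteness property of Lemma~\ref{lem:nomode}. By Theorem~\ref{thm:ip}, the associated likelihood satisfies Assumption~\ref{ass:phi}.

\emph{Step 4: unboundedness.} In each tree, walk from the root to a leaf $h_i$, always moving to the child $p$ with the largest $\eta_p$. At level $n$, the variables inspected are independent of all earlier choices. By $(\ast)$ with $d=2^n$ and the Borel--Cantelli lemma, almost surely the chosen value exceeds $2^{n/2}/2$ at all but finitely many levels. At $h_i$, we have $G_p(h_i)=\delta_n/8$ for the nodes on the path and $G_p(h_i)=0$ for all others. Hence, for large $i$,
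\[ J(h_i)\le O(1)+\sum_{n\in\J_i}\Big(2t_n^2-\frac{2^{n/2}\delta_n}{16}\Big)=O(1)-\frac1{2048}\sum_{n\in\J_i}a_n^2\to-\infty . \]
Lemma~\ref{lem:nomode} completes the proof.
\end{proof}

\end{document}
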